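\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\Hq}{{\cal H}}
\begin{document}

\begin{center}
{\Large\bf Entropy Function as a Lower Bound\\[2mm] on Black Hole Entropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider four dimensional gravity coupled to abelian gauge fields, scalars and a scalar dependent Gauss-Bonnet term. We show that the attractor value of the entropy function bounds from below the entropy of other horizons with the same charges. Under two explicit conditions the bound holds for every stable horizon, whatever its temperature, shape or rotation. It is exact in the Gauss-Bonnet coupling and is saturated only by attractor data. For arbitrary couplings we find a criterion, sharp up to borderline cases, for the attractor to be a local minimum of the entropy among non-spherical horizons. A minimum of the entropy function is not enough. For the two charge black hole with the string value of the dilaton coupling, the criterion holds for positive Gauss-Bonnet coupling and fails for negative coupling.
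\end{abstract}

\section{Introduction}

The scalar fields on the horizon of an extremal black hole are fixed by its charges. This attractor mechanism was found in ${\cal N}=2$ supergravity \cite{FKS}, but it does not need supersymmetry \cite{FGK,GIJT}. Sen's entropy function \cite{Sen} extends it to higher derivative actions, by reducing the computation of the Wald entropy \cite{Wald} to an extremization over $AdS_2\times S^{D-2}$ backgrounds.

Alishahiha and Ebrahim \cite{AE} applied this method to non-supersymmetric attractors with Lovelock corrections. In four dimensions, with Gauss-Bonnet coupling $\lambda(\phi)$ and effective potential $V(\phi)$, they found
\be
S=\E(\phi_0),\qquad \E(\phi)=\pi V(\phi)+4\pi\lambda(\phi),\qquad d\E(\phi_0)=0 .
\label{AE}
\ee
They also proposed a corrected C-function, and suggested a second derivative test on the entropy function as a condition for stability. Later work treated radial flows \cite{CPTY}, asymptotically flat solutions \cite{CGO,CGO2}, rotating attractors \cite{AGJST} and Lovelock C-functions \cite{AK}. All of it assumes spherical or axial symmetry.

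In two derivative gravity more is known. A stable horizon of Einstein-Maxwell theory has area at least $4\pi(Q^2+P^2)$, with no symmetry assumed \cite{Gibbons,DJR}, so that the extremal black hole minimizes the entropy at fixed charges. With a dilaton, Fajman and Simon \cite{FS} obtained the bound $8\pi|PQ|$ when the electric and magnetic flux densities are proportional, and non-sharp bounds otherwise. Axisymmetric versions which include angular momentum are given in \cite{JRD,Yaz} and reviewed in \cite{KL}. We are not aware of such an inequality with a dynamical Gauss-Bonnet term. The new difficulty is that the entropy contains the integral of $\lambda(\phi)$ against the curvature of the horizon. This integral has no definite sign and is not controlled by the area.

Here we promote (\ref{AE}) to the inequality $S\geq\E(\phi_0)$, at finite coupling and without symmetry. For example, in the dilatonic model of \cite{AE} with $\lambda=\tilde\lambda e^{\alpha\phi}$, $\tilde\lambda>0$, $0<|\alpha|\leq1$ and a single charge $p_1$, every stable horizon obeys
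\be
S\geq4\pi|p_1|\sqrt{\tilde\lambda}\,.
\ee
Without the Gauss-Bonnet term there is no positive lower bound in this case.

Section 2 defines stability and computes the stability operator from the corrected field equations. Section 3 proves the bound. Section 4 determines, for general couplings, when the attractor is a local minimum of the entropy. Section 5 applies both results to the two charge model of \cite{AE}, and section 6 discusses their limits.

\section{Entropy and stability of non-spherical horizons}

We work with the action
\be
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R-2G_{ij}\partial\phi^i\!\cdot\partial\phi^j-f_{IJ}F^I_{ab}F^{Jab}-\tilde f_{IJ}F^I_{ab}{*F}^{Jab}+\lambda\,{\cal L}_{GB}\right),
\ee
where ${\cal L}_{GB}=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$. The couplings are smooth functions of the scalars, and $G_{ij}$ and $f_{IJ}$ are positive definite. Norms of vectors and covectors on moduli space are taken with $G_{ij}$. The metric equation (see e.g. \cite{ER}) can be written as
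\be
-\frac14\,\delta^{acef}_{bdgh}\,R^{gh}{}_{ef}\,C^d{}_c=T^a{}_b,\qquad C_{ab}=g_{ab}-4\nabla_a\nabla_b\lambda .
\label{eom}
\ee
The generalized delta takes the values $0,\pm1$, and $T_{ab}$ is $8\pi$ times the usual stress tensor of the scalars and gauge fields. For constant $\lambda$ the left hand side is the Einstein tensor. The tensor $C_{ab}$ is the effective metric of the purely gravitational polarization \cite{Reall}.

Let $\Sigma$ be a closed, connected, oriented spacelike surface with metric $\gamma$, connection $D$ and Gauss curvature $K$. Integrals are over $\Sigma$ with the area element of $\gamma$, unless stated otherwise. We collect the densities of conserved magnetic and electric flux through $\Sigma$ in a vector $q$, so that the charges are $Q=\frac1{4\pi}\int q$. We assume $Q\neq0$. The energy density of the normal components of the fields is a positive definite quadratic form in $q$, and it determines the effective potential:
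\be
\rho=f_{IJ}(E^IE^J+B^IB^J)=q^TM(\phi)\,q,\qquad V(\phi)=Q^TM(\phi)\,Q .
\ee

The entropy of $\Sigma$ is the Jacobson-Myers functional \cite{JM}, which equals the Wald entropy on a bifurcate Killing horizon:
\be
S=\int\left(\frac14+\lambda K\right).
\ee
Displace $\Sigma$ along a normal field $n$, so that $\delta\gamma_{AB}=2\chi^{n}_{AB}$. In two dimensions $\delta(K\sqrt\gamma)=\frac12\sqrt\gamma\,(D^AD^B-\gamma^{AB}\Delta)\delta\gamma_{AB}$. Hence $\delta S=\frac14\int\Theta_n$, where
\be
\Theta_n=P^{AB}\chi^n_{AB}+4K\,n(\lambda),\qquad P_{AB}=\gamma_{AB}+4(D_AD_B\lambda-\gamma_{AB}\Delta\lambda).
\ee
The function $\Theta_n$ takes the place of the expansion. The Ricci identity gives
\be
D_AP^{AB}=4KD^B\lambda .
\label{divP}
\ee

Let $\ell$ be the outgoing future null normal, and let $k$ be the other null normal with $k\cdot\ell=1$, so that $k$ points outwards and to the past. We call $\Sigma$ a {\em horizon section} if
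\be
\chi^\ell_{AB}=0,\qquad \ell(\phi^i)=0\qquad\mbox{on }\Sigma .
\label{sec}
\ee
This includes all sections of a Killing horizon whose generator preserves the scalars, at any surface gravity. On a horizon section $\Theta_\ell=0$, and $\nabla_A\ell=\omega_A\ell$ for a one form $\omega$, which describes the rotation.

Now deform $\Sigma$ along $X=\psi k$ and define $L\psi=\delta_X\Theta_\ell$. Take tangent vectors $e_A$ which commute with $X$, and put
\be
Z_A=\ell\cdot\nabla_AX=D_A\psi-\omega_A\psi .
\ee
Since $\ell$ stays null and normal, $\nabla_X\ell=-Z^Ae_A$ up to a multiple of $\ell$, which drops out by (\ref{sec}). Differentiating $\chi^\ell_{AB}=e_B\cdot\nabla_A\ell$ and $\ell(\lambda)$ we get
\be
\delta\chi^\ell_{AB}=-D_AZ_B+\omega_AZ_B-\psi R_{kA\ell B},\qquad
\delta\,\ell(\lambda)=\psi\,k^a\ell^b\nabla_a\nabla_b\lambda-Z\cdot D\lambda .
\label{var}
\ee
The variations of $P$ and $K$ multiply quantities which vanish on $\Sigma$.

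The transverse derivatives in (\ref{var}) are eliminated by contracting (\ref{eom}) with $\ell_ak^b$. The remaining indices then run over the frame $(\ell,e_1,e_2)$. By (\ref{sec}) the second fundamental form of $\Sigma$ points along $\ell$. Therefore $R_{1212}=K$, $R_{12\ell A}=0$, $C_{A\ell}=0$ and $C_{AB}=\gamma_{AB}-4D_AD_B\lambda$. The last relation gives $P_{AB}=C^E{}_E\,\gamma_{AB}-C_{AB}$. We also have $T_{\ell k}=-|D\phi|^2-\rho$. The equation thus reads
\be
K\,(1-4k^a\ell^b\nabla_a\nabla_b\lambda)+P^{AB}R_{kA\ell B}=|D\phi|^2+\rho .
\ee
Combining this with (\ref{divP}) and (\ref{var}), we find
\be
L\psi=-(D_A-\omega_A)\left[P^{AB}(D_B-\omega_B)\psi\right]+W\psi,\qquad W=K-|D\phi|^2-\rho .
\label{L}
\ee
So $L$ depends only on the {\em data} $(\gamma,\phi,q,\omega)$, and the Gauss-Bonnet term enters only through $P$.

We call the section, or its data, {\em stable} if $P$ is positive definite and $L\psi\geq0$ for some $\psi>0$. The first condition says that $C_{AB}$ is positive, i.e. that $\Sigma$ is spacelike for the effective metric. It holds whenever the Gauss-Bonnet term is weakly coupled. For constant $\lambda$ the second condition is the usual stability of a marginally trapped surface \cite{AMS}.

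For Killing horizons the second condition has a simple meaning. Let $\xi=\ell$ be the generator and $\kappa$ its surface gravity. The entropy of any surface is invariant under the flow of $\xi$, so on each deformed surface
\be
\int\left[(\xi\cdot k)\,\Theta_\ell+(\xi\cdot\ell)\,\Theta_k\right]=0 .
\ee
The Killing equation gives $\delta_X(\xi\cdot\ell)=-\kappa\psi$. Differentiating, we obtain for every $\psi$
\be
\int L\psi=\int\kappa\,\psi\,\Theta_k .
\label{kill}
\ee
When $P>0$, the operator $L$ is elliptic and has a real principal eigenvalue with a positive eigenfunction \cite{AMS}. Insert this eigenfunction in (\ref{kill}). We conclude that {\em every extremal Killing horizon with $P>0$ is stable}, and that a horizon with $\kappa>0$ and $P>0$ is stable if $\Theta_k\geq0$ on a section. These facts extend results of \cite{Mars} in Einstein gravity. On round spheres $S/2\pi$ is the C-function of \cite{AE}, so $\Theta_k\geq0$ says that this function does not decrease as one leaves the horizon.

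Finally we put stability in integral form, following \cite{GS}. Let $\zeta=D\ln\psi-\omega$. Then $L\psi/\psi=-D_A(P^{AB}\zeta_B)-P(\zeta,\zeta)+W$. Multiplying by $u^2$ and integrating gives, for every function $u$,
\be
\B[u]\equiv\int\left[P(Du,Du)+Wu^2\right]=\int\left[u^2\,\frac{L\psi}{\psi}+P(Du-u\zeta,Du-u\zeta)\right]\geq0 .
\label{stab}
\ee
For $u=1$ this yields $\int K\geq\int\rho>0$. A stable charged section is therefore a sphere, and $\int K=4\pi$.

\section{Lower bound from the entropy function}

In Einstein gravity, sharp inequalities come from inserting in (\ref{stab}) a function adapted to the extremal solution \cite{JRD}. We shall choose $u^2$ so that the curvature term in $\B[u]$ reproduces the curvature term in $S$.

Fix a point $\bar\phi$ of moduli space, and denote values at this point by a bar. Let $\eta$ be a function on $\Sigma$ with $\int\eta K=0$, and suppose that
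\be
w=\lambda(\phi)-\bar\lambda+\frac14\bar V(1+\eta)
\label{w}
\ee
is positive. By the definitions of $S$ and $\B$,
\be
S-\B[\sqrt w]=\int\left[\frac14+(\lambda-w)K+w\rho+w|D\phi|^2-\frac{P(Dw,Dw)}{4w}\right].
\ee
The Gauss-Bonnet theorem gives $\int(\lambda-w)K=\E(\bar\phi)-2\pi\bar V$. For the flux term we write $|y|^2_M=y^TMy$ and define
\be
U(\phi)=Q^T\bar M\,M(\phi)^{-1}\bar MQ,\qquad q_w=\frac{M^{-1}\bar MQ}{4w}.
\label{U}
\ee
Since $\int q=4\pi Q$, completing the square gives
\be
\int w\rho-2\pi\bar V=\int\left[w|q-q_w|_M^2-\frac{U}{16w}\right].
\label{sq}
\ee
We say that the fluxes are {\em aligned} if $q$ is everywhere a multiple of $Q$, as in \cite{FS}. In that case (\ref{sq}) also holds with
\be
U=\frac{\bar V^2}{V},\qquad q_w=\frac{\bar VQ}{4wV}.
\label{Ual}
\ee
Collecting the terms, we have for arbitrary data on a sphere the identity
\begin{align}
S&=\E(\bar\phi)+\B[\sqrt w]+\int w|q-q_w|_M^2+J,\label{id}\\
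J&=\int\left[w|D\phi|^2-\frac{P(Dw,Dw)}{4w}\right]+\frac14\int\left(1-\frac U{4w}\right).\label{J}
\end{align}
On a stable section the two middle terms of (\ref{id}) are non-negative, so it remains to bound $J$.

By {\em attractor data} at $\phi_1$ we mean a round sphere of area $4\pi V(\phi_1)$, with $\phi=\phi_1$, constant $q$ and exact $\omega$. Their entropy is $\E(\phi_1)$. When $\phi_1$ is a critical point of $\E$, they are the data of the $AdS_2\times S^2$ solution of \cite{AE}.

\begin{theorem}
Let $\phi_0$ be a critical point of $\E$, let $V_0=V(\phi_0)$, and put $w=\lambda(\phi)-\lambda(\phi_0)+V_0/4$. Define $U$ by (\ref{U}) with $\bar\phi=\phi_0$, or by (\ref{Ual}) if the fluxes are aligned. Let $\Sigma$ be a stable horizon section with charges $Q$, on which
\be
{\rm (i)}\quad|d\lambda|\leq w,\qquad\qquad{\rm (ii)}\quad U\leq4w .
\ee
Then
\be
S\geq\pi V(\phi_0)+4\pi\lambda(\phi_0).
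\label{bound}
\ee
Equality holds only for attractor data at a point $\phi_1$ with $\E(\phi_1)=\E(\phi_0)$. The same conclusions hold if {\rm (i)} is replaced by the condition {\rm (i$'$)} that $4w^2\gamma-|d\lambda|^2P$ is positive definite.
\end{theorem}

Conditions (i) and (ii) involve only the coupling functions, at the values that the scalars take on $\Sigma$.

To prove the theorem, use (\ref{id}) with $\bar\phi=\phi_0$ and $\eta=0$. By (ii), $w$ is positive and the second integral in $J$ is non-negative. Under (i$'$) the first integral is positive unless $\phi$ is constant, because $|Dw|\leq|d\lambda||D\phi|$.

Under (i) we have no pointwise upper bound on $P$, but its positivity gives an integrated one. Since $w-\lambda$ is constant,
\be
P(Dw,Dw)=|Dw|^2+4D_AD_Bw\,D^Aw\,D^Bw-4\Delta w\,|Dw|^2 .
\ee
An integration by parts gives
\be
\int\frac{\Delta w\,|Dw|^2}{w}=-2\int\frac{D_AD_Bw\,D^Aw\,D^Bw}{w}+\int\frac{|Dw|^4}{w^2}.
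\ee
Substituting $4D_AD_Bw=\gamma_{AB}-C_{AB}$, we find that the first integral in $J$ equals
\be
\int\left[\frac{w^2|D\phi|^2-|Dw|^2}{w}+\frac{3\,C(Dw,Dw)}{4w}+\frac{|Dw|^4}{w^2}\right].
\ee
The first term is non-negative by (i), and the second because $C_{AB}$ is positive. The integral vanishes only if $Dw=0$, and then only if $D\phi=0$. This proves (\ref{bound}).

If equality holds, each non-negative term of (\ref{id}) vanishes. So $\phi=\phi_1$ is constant, and hence $w$ and $q=q_w$ are constant. Next, $\B[1]=0$ and (\ref{stab}) give $\zeta=0$ and $L\psi=0$. Thus $\omega=D\ln\psi$ is exact and $W=0$, so that $K=\rho$ is constant. If $A$ is the area, then $K=4\pi/A$ and $q=4\pi Q/A$, and $K=\rho$ becomes $A=4\pi V(\phi_1)$. These are attractor data, which completes the proof.

By (\ref{kill}), the inequality is strict on a Killing horizon with $\kappa>0$ and $\Theta_k>0$. It is also strict whenever $\omega$ is not exact.

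Condition (ii) is a stronger form of the requirement that $\phi_0$ minimize $\E$. Indeed $UV\geq V_0^2$ by the Cauchy-Schwarz inequality. So (ii) implies $V+4w\geq2\sqrt{4wV}\geq2V_0$, which is $\E(\phi)\geq\E(\phi_0)$.

Both conditions are automatic at large charge in a wide class of theories. Suppose that $U=V_0^2/V$. This covers aligned fluxes in any theory. It also covers arbitrary fluxes of a single gauge field without axion coupling, if the total charge is purely electric or purely magnetic. Scale the charges so that $V=p^2v(\phi)$. Consider a compact region of moduli space in which $v$ has a unique global minimum, non-degenerate and in the interior, and let $\phi_0$ minimize $\E$ in this region. As $p\to\infty$, $w$ grows like $p^2$, which gives (i). The function $4wV/(p^2V_0)$ tends to $v$ in $C^2$. Its minimum is therefore its only critical point in a fixed small ball around the minimum of $v$. For large $p$ the point $\phi_0$ lies in this ball, and $d(wV)=V_0\,d\E/4\pi=0$ there. Hence $4wV\geq V_0^2$, which is (ii). Thus, for any function $\lambda(\phi)$ and large enough $p$, the bound holds on all such stable sections whose scalars lie in the region.

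\section{Non-spherical deformations of the attractor}

We now drop conditions (i) and (ii), and ask whether a given attractor has less entropy than its neighbours. Use normal coordinates around a critical point $\phi_0$ of $\E$. For a tangent vector $x$ at $\phi_0$ define
\be
\beta(x)=\frac{4\,\partial_x\lambda}{V_0}=-\frac{\partial_xV}{V_0},\qquad
N(x)=\frac{Q^T(\partial_xM)M^{-1}(\partial_xM)Q}{V_0},
\ee
and introduce one quadratic form for each multipole $j$:
\begin{align}
\Hq_0(x)&=\frac{\partial_x^2\E}{2\pi V_0},\nonumber\\
\Hq_1(x)&=2|x|^2+\frac16\beta(x)^2+\Hq_0(x)-N(x),\label{H}\\
\Hq_j(x)&=j(j+1)\left(|x|^2-\frac14\beta(x)^2\right)+\Hq_0(x)-N(x),\qquad j\geq2 .\nonumber
\end{align}
Let $\gamma_0$ be the round metric of area $4\pi V_0$. We call data {\em $\delta$-close} to the attractor if, in suitable coordinates, $\gamma=e^{2\sigma}\gamma_0$ and $\|\sigma\|_{C^2}+\|\phi-\phi_0\|_{C^2}\leq\delta$. Nothing is required of $\omega$, or of $q$ beyond the total charges.

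\begin{theorem}
{\rm (a)} Suppose that $|\beta|<2$ and that $\Hq_0,\Hq_1,\Hq_2$ are positive definite. Then there is $\delta>0$ such that every $\delta$-close stable section with charges $Q$ has $S\geq\E(\phi_0)$, with equality only for attractor data at $\phi_0$.

{\rm (b)} Suppose that some $\Hq_j$ takes a negative value, as happens in particular if $|\beta|>2$. Then for every $\delta>0$ there are $\delta$-close stable data with charges $Q$ and $S<\E(\phi_0)$. If the couplings are analytic and $|\beta|\neq2$, these data are induced on a horizon section in a local solution of the field equations.
\end{theorem}

Both parts follow from an expansion of $J$, with $U$ given by (\ref{U}). Write $x=\phi-\bar\phi$ and $s=\beta(x)+\eta$. To second order in $x$ and $\eta$, with all coefficients evaluated at $\bar\phi$,
\be
\frac U{\bar V}=1-\frac{\partial_xV}{\bar V}-\frac{\partial_x^2V}{2\bar V}+N(x),\qquad
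\frac{4w}{\bar V}=1+\frac{4\partial_x\lambda}{\bar V}+\eta+\frac{2\partial_x^2\lambda}{\bar V}.
\ee
The linear part of $1-U/4w$ is $\partial_x\E/\pi\bar V+\eta$. Suppose that it integrates to zero, that the data are $\delta$-close, and that $\bar\phi-\phi_0$ and $\eta$ are $O(\delta)$. Then $P=\gamma_0+O(\delta)$, and
\begin{align}
J={}&\frac14\int_{\gamma_0}\left[V_0\left(|Dx|^2-\frac14|Ds|^2\right)+\Hq_0(x)-N(x)+s\,\beta(x)-s^2\right]\nonumber\\
&+O(\delta)\left(\|x\|_{H^1}^2+\|\eta\|_{H^1}^2\right).
\label{J2}
\end{align}
On spherical harmonics of degree $j$ we have $-V_0\Delta=j(j+1)$. For $j\geq2$ and $s=\beta(x)$ the bracket gives $\Hq_j$. For $j=1$ it is largest at $s=\beta(x)/3$, where it gives $\Hq_1$.

\medskip\noindent{\bf Proof of (a).} Let $\bar\phi$ be the average of $\phi$ with respect to $\gamma$, so that $\int x=0$. Decompose $x=\sum x_j$ into harmonics of $\gamma_0$. The constant part $x_0$ is $O(\delta)\|x\|_{L^2}$.

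To reach $s=\beta(x)/3$ in the dipole sector we need a function $\eta$ close to $Y=-\frac23\beta(x_1)$, with both $\int\eta=0$ and $\int\eta K=0$ exactly. The $\gamma_0$-gradient of $Y$ is a conformal Killing vector of $\gamma_0$, and hence of $\gamma$. Take
\be
\eta=-\frac{V_0}2\,{\rm div}_\gamma({\rm grad}_{\gamma_0}Y)=Y-V_0\,\gamma_0^{AB}\partial_A\sigma\,\partial_BY .
\ee
Being a divergence, $\eta$ integrates to zero. The Kazdan-Warner identity \cite{KW,BE} states that $\int X(K)=0$ for every conformal Killing vector $X$ of a closed surface. After an integration by parts it gives $\int\eta K=0$. Moreover $\|\eta-Y\|_{H^1}=O(\delta)\|x\|_{L^2}$. Therefore (\ref{J2}) becomes
\be
J=\frac14\sum_{j\geq1}\int_{\gamma_0}\Hq_j(x_j)+O(\delta)\|x\|^2_{H^1}.
\ee
For $j\geq2$ we have $\Hq_j=\Hq_2+(j(j+1)-6)(|x|^2-\beta(x)^2/4)$. So the hypotheses imply $\Hq_j(x)\geq c\,j(j+1)|x|^2$ for all $j\geq1$, with some $c>0$. For small $\delta$, (\ref{id}) and $\Hq_0>0$ now give
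\be
S\geq\E(\bar\phi)+J\geq\E(\phi_0)+c'\left(|\bar\phi-\phi_0|^2+\|\phi-\bar\phi\|_{H^1}^2\right),\qquad c'>0 .
\ee
Equality in $S\geq\E(\phi_0)$ forces $\phi=\phi_0$ and $\eta=0$. The argument of section 3 then shows that the data are attractor data.

\medskip\noindent{\bf Proof of (b).} Let $x$ now be a fixed vector with $\Hq_j(x)<0$, abbreviate $\beta_x=\beta(x)$, and let $\epsilon>0$ be small. We take $\omega=0$, so that $L$ is symmetric. For $j=0$ choose $\phi=\phi_0+\epsilon x$, constant $q$, and a round metric of area $4\pi V(\phi)(1+\epsilon^3)$. Then $W>0$, so the data are stable, and $S=\E(\phi_0)+\pi V_0\epsilon^2\Hq_0(x)+O(\epsilon^3)$.

For $j\geq1$ let $Y$ be a harmonic of degree $j$ with unit mean square, let $n_j=j(j+1)$, and set
\be
\phi=\phi_0+\epsilon xY,\qquad\gamma=(1+m)\,e^{2\epsilon\sigma_1Y}\gamma_0,\qquad q=\frac{q_w+c_\epsilon}{1+m}.
\ee
Here $w$ and $q_w$ are defined with $\bar\phi=\phi_0$ and $\eta=\epsilon(s_1-\beta_x)Y$, where
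\be
(s_1,\sigma_1)=\left(\frac{\beta_x}3,\;0\right)\ \mbox{ for }j=1,\qquad
(s_1,\sigma_1)=\left(\beta_x,\;-\frac{n_j+2}{2(n_j-2)}\,\beta_x\right)\ \mbox{ for }j\geq2 .
\ee
Either $\eta=0$, or $\gamma$ is round and $\eta$ is a dipole. In both cases $\int\eta=\int\eta K=0$. The constant vector $c_\epsilon$ is fixed by $\int q=4\pi Q$. It is $O(\epsilon^2)$, since all first order changes are proportional to $Y$. The constant $m$ will be chosen below.

At $m=0$ and to first order in $\epsilon$,
\be
V_0K=1+\epsilon(n_j-2)\sigma_1Y,\qquad V_0\rho=1+\epsilon(\beta_x-2s_1)Y,\qquad\frac{4w}{V_0}=1+\epsilon s_1Y .
\ee
It follows that
\be
V_0\frac{L\sqrt w}{\sqrt w}=\epsilon\left[\frac{n_j}2s_1+(n_j-2)\sigma_1-\beta_x+2s_1\right]Y+O(\epsilon^2)=O(\epsilon^2).
\ee
The lowest eigenvalue $\nu(\epsilon,m)$ of $L$ is simple, and therefore smooth in the parameters. The last equation shows that $\nu(\epsilon,0)=O(\epsilon^2)$, while $\nu(0,m)=m/[V_0(1+m)^2]$. By the implicit function theorem we can choose $m=O(\epsilon^2)$ so that $\nu=\epsilon^3$. The data are then stable.

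We still have $L\sqrt w=O(\epsilon^2)$. Because of the gap above $\nu$, the part of $\sqrt w$ orthogonal to the ground state is $O(\epsilon^2)$, and so $\B[\sqrt w]=O(\epsilon^3)$. Also $q-q_w=O(\epsilon^2)$. Equations (\ref{id}) and (\ref{J2}) give
\be
S=\E(\phi_0)+\pi V_0\,\epsilon^2\,\Hq_j(x)+O(\epsilon^3)<\E(\phi_0).
\ee

It remains to embed these data in a solution when the couplings are analytic. On $\Sigma\times(-z_0,z_0)$ take initial data with metric $dz^2+h^2\gamma$, vanishing extrinsic curvature, $\partial_t\phi=\partial_z\phi=0$, and flux densities $q/h^2$ directed along $z$. The Gauss and momentum constraints hold identically. By (\ref{eom}), the Hamiltonian constraint is
\be
{}^{(3)}G^{ab}C_{ab}=-|\nabla\phi|^2-\rho .
\ee
It is of second order in $h$ and linear in $\partial_z^2h$. At $z=0$, for $h=1$ and $\partial_zh=0$, the coefficient of $\partial_z^2h$ is $C^A{}_A>0$. The Cauchy-Kovalevskaya theorem gives a solution with these initial values.

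We evolve in Gaussian normal coordinates. The Maxwell equations can be solved for the time derivatives of the fields. The spatial metric equations and the scalar equations are linear in the second time derivatives, which enter through ${\cal R}^a{}_b=R^{ta}{}_{tb}$ and $\tau^i=\nabla^t\nabla_t\phi^i$. At $\epsilon=0$ the initial metric is that of $\mathbb R\times S^2$, and the homogeneous part of this linear system says that ${\cal R}$ is diagonal and
\be
{\cal R}^1{}_1={\cal R}^2{}_2=-{\cal R}^z{}_z,\qquad{\cal R}^1{}_1+{\cal R}^2{}_2=\beta(\tau),\qquad2\tau^i+\beta^i\,{\cal R}^z{}_z=0 .
\ee
Hence $\tau^i=\beta^i\beta(\tau)/4$, and there is no non-zero solution if $|\beta|\neq2$. By continuity the system is invertible near $\Sigma$ for small $\epsilon$. A second use of the Cauchy-Kovalevskaya theorem gives a spacetime, in which the constraints propagate by the Bianchi identity. The surface $t=z=0$ is totally geodesic and has $\ell(\phi)=0$ and $\omega=0$. It is a horizon section with the required data, and this finishes the proof.

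\section{The two charge black hole}

Consider the model of \cite{AE} with one canonical scalar, $G=1$, and
\be
V=p_1^2e^{-\alpha\phi}+p_2^2e^{\alpha\phi},\qquad\lambda=\tilde\lambda e^{\alpha\phi},\qquad\alpha\neq0 .
\ee
The same functions describe the dyons of \cite{CGO,CGO2}, with $p_1$ electric, $p_2$ magnetic and dilaton coupling $a=\alpha/2$. For $p_1\neq0$ and $p_2^2+4\tilde\lambda>0$ the entropy function has a unique minimum,\footnote{The closed formula in section 4 of \cite{AE} has the opposite sign of $4\tilde\lambda/p_2^2$ under the square roots. It agrees with (\ref{two}) to first order in $\tilde\lambda$. The horizon radius that follows from (\ref{two}) agrees with that of \cite{CGO}.}
\be
e^{\alpha\phi_0}=\frac{|p_1|}{\sqrt{p_2^2+4\tilde\lambda}},\qquad\E(\phi_0)=2\pi|p_1|\sqrt{p_2^2+4\tilde\lambda}\,.
\label{two}
\ee
The function $w$ of Theorem 1 is
\be
w=\tilde\lambda e^{\alpha\phi}+\frac12p_2^2e^{\alpha\phi_0}.
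\ee
For $\tilde\lambda>0$ and $|\alpha|\leq1$, condition (i) holds for all $\phi$.

Take first $p_2=0$. Then (\ref{U}) gives $U=4w$ identically, so (ii) holds without any alignment. Thus for $\tilde\lambda>0$ and $|\alpha|\leq1$ every stable horizon section satisfies
\be
S\geq4\pi|p_1|\sqrt{\tilde\lambda}\,.
\label{small}
\ee
No restriction is placed on the values of the dilaton or on the size of the horizon. Asymptotically flat extremal black holes with exactly this entropy were found numerically in \cite{CGO} for $|\alpha|<0.976$, which lies inside our range. By (i$'$), the bound also holds for $1<|\alpha|<2$ on stable sections with $P<(4/\alpha^2)\gamma$.

For $p_2\neq0$ and $\tilde\lambda>0$, the function $wV$ is a positive combination of exponentials. It is therefore convex, and it is stationary at $\phi_0$. So $4wV\geq V_0^2$, and for $|\alpha|\leq1$ every stable section with aligned fluxes satisfies
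\be
S\geq2\pi|p_1|\sqrt{p_2^2+4\tilde\lambda}\,.
\label{dyon}
\ee
For these couplings this is the Gauss-Bonnet extension of the bound of \cite{FS}.

For general fluxes and general $\alpha$ we use Theorem 2. Define
\be
t=\frac{2\tilde\lambda}{p_2^2+2\tilde\lambda},\qquad-1<t\leq1 .
\ee
For a unit vector $x$ we have $\beta=\alpha t$, $N=\alpha^2$ and $\Hq_0=\alpha^2(1+t)/2$. Therefore
\be
\Hq_1=2-\alpha^2\left(\frac{1-t}2-\frac{t^2}6\right),\qquad
\Hq_j=j(j+1)\left(1-\frac{\alpha^2t^2}4\right)-\alpha^2\,\frac{1-t}2\quad(j\geq2).
\ee
Although $\Hq_0$ is always positive, the other forms need not be. For $p_2=0$ we have $t=1$, and $\Hq_2$ changes sign at $|\alpha|=2$. Hence (\ref{small}) is violated arbitrarily close to the attractor when $|\alpha|>2$.

The most interesting case is the string value $|\alpha|=2$ with $p_2\neq0$, for which the uncorrected black hole is supersymmetric \cite{KLOPV}. Here $|\beta|<2$ and
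\be
\Hq_1=\frac23\,t\,(3+t),\qquad\Hq_2=2(1-t)(2+3t).
\ee
The dipole is marginal in the two derivative theory, and the Gauss-Bonnet term decides its sign. For every $\tilde\lambda>0$ the attractor is a strict local minimum of the entropy, and (\ref{dyon}) holds near it for arbitrary fluxes. For every $\tilde\lambda<0$ in the allowed range, however small, there are solutions containing stable non-spherical horizon sections with the same charges and less entropy. The minimum entropy property thus selects the sign of the coupling that occurs in the heterotic string.

\section{Discussions}

The value (\ref{AE}) was derived as the entropy of a single $AdS_2\times S^2$ background. Under the conditions of Theorem 1 it is the least entropy that a stable horizon with the given charges can have. For extremal Killing horizons, stability requires only that the sections be spacelike for the effective metric. The theorem then shows that all rotating or distorted extremal horizons which satisfy its conditions have more entropy than the spherical attractor. Neither $SO(2,1)$ nor axial symmetry is used.

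In our notation, the generalization of the minimum condition on $V$ sought in \cite{AE} corresponds to $\Hq_0>0$. Theorem 2 shows that this is only the monopole part of the condition for least entropy. The dipole and quadrupole conditions are further restrictions. So is $|\beta|<2$, whose threshold is the point where the evolution equations on the attractor background degenerate. These statements concern the entropy, and we have not related them to dynamical stability.

For non-extremal horizons stability is a hypothesis, as in the two derivative inequalities. We have reduced it to a local property of the entropy expansion, but have not derived it from asymptotic flatness. The solutions in Theorem 2(b) are local, and we have not shown that they can be made stationary. The borderline cases of that theorem, where $|\beta|=2$ or some $\Hq_j$ is only semidefinite, are not decided in general. For the two charge model with unaligned fluxes our result is local, and a global bound with $\tilde\lambda\neq0$ remains open. The same is true of a bound that includes the angular momentum.

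Finally, the restriction to four dimensions is essential. In Einstein-Maxwell theory with $D\geq5$, take data on $S^{D-3}\times S^1$ with sphere radius $r$, area $A$ and uniform flux. The scalar curvature is proportional to $r^{-2}$ and the energy density to $(Q/A)^2$. These data are stable as soon as $A$ exceeds a fixed multiple of $r|Q|$, which tends to zero with $r$. Stability alone therefore cannot turn the higher dimensional entropies of \cite{AE} into lower bounds.

\end{document}
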